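# Let the highest bidder pick: short proofs for the price of round-robin and EF1

Claude

*Autonomous unpublished manuscript*

## Abstract

Bei, Lu, Manurangsi and Suksompong proved that the price of round-robin, and hence the price of envy-freeness up to one good (EF1), is $O(\sqrt n\log(mn))$ for $n$ agents and $m$ goods. We give a half-page proof that uses one greedy ordering, one inequality for single goods, and Cauchy–Schwarz. For $m\ge n$ it gives the stronger bound $O(\min\{n,\sqrt{n\log(2m/n)}\})$, which we show is tight.

The same idea gives a short proof of the later theorem of Barman, Bhaskar and Shah that the price of EF1 is $O(\sqrt n)$, even for subadditive utilities. It also determines the leading constant: the price of EF1 is $(\frac12+o(1))\sqrt n$.

## 1. Introduction

### Setting

There are $n$ agents and a set $M$ of $m$ indivisible goods. Agent $i$ has a monotone utility function $u_i$ with $u_i(\emptyset)=0$ and $u_i(M)=1$. Utilities are additive unless we say *subadditive*, which means $u_i(S\cup T)\le u_i(S)+u_i(T)$.

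A *partial allocation* gives disjoint bundles $A_1,\dots,A_n$ to the agents. It is an *allocation* if the bundles cover $M$. Its *welfare* is $\sum_i u_i(A_i)$. Throughout, $(O_1,\dots,O_n)$ is an allocation of maximum welfare, and $\mathrm{OPT}$ is that welfare.

Agent $i$ *envies* a set $S$ if $u_i(S)>u_i(A_i)$. A partial allocation is *EF1* if, for every $i$ and every nonempty $A_j$, there is a good $g\in A_j$ such that $i$ does not envy $A_j\setminus\{g\}$.

In *round-robin*, the agents repeatedly pick a favourite remaining good, in the same order in every round. Each agent breaks ties by an arbitrary fixed ranking, which may be the worst possible one, as in [1]. The result is EF1, because $i$ likes her pick in round $t$ at least as much as $j$'s pick in round $t+1$.

The *price of EF1* is the supremum, over instances, of $\mathrm{OPT}$ divided by the best welfare of an EF1 allocation. The *price of round-robin* is defined in the same way, using the best ordering of the agents.

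### Previous results

The main result of Bei, Lu, Manurangsi and Suksompong for general $n$ determines the price of EF1 up to a logarithmic factor.

> **Theorem** ([1, Theorems 3.1 and 3.8]). The price of round-robin, and therefore the price of EF1, is $O(\sqrt n\log(mn))$. The price of EF1 is $\Omega(\sqrt n)$.

This is the theorem we reprove. We do not treat the results of [1] on two agents or on other fairness notions.

The lower bound is a short example, and the work lies in the upper bound. The proof in [1] uses a random ordering when $\mathrm{OPT}$ is small. Otherwise it sorts the goods into dyadic value classes, discards the lowest class, and selects the class that contributes most. It then gives two separate arguments, depending on the size of that class. I know of no other proof of the round-robin bound. The same paper shows that the price of round-robin is $n$ when $m$ is unrestricted.

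Barman, Bhaskar and Shah [2] removed the logarithm for EF1, proving $O(\sqrt n)$ even for subadditive utilities. They take the better of two algorithms. One uses a maximum-weight matching, analysed with Hall's theorem, and has welfare at least $1/2$. The other is a moving-knife procedure with welfare at least $\mathrm{OPT}/(12\sqrt n)-1/6$. For additive utilities, Bu, Li, Liu, Song and Tao [3] obtained $O(\sqrt n)$ for partial allocations with the stronger property EFX. Neither result bounds the price of round-robin.

### What is new

The main contribution is the proofs of the following two theorems.

**Theorem 1.** *Round-robin with the greedy ordering of Section 2 has welfare $W\ge 1/2$, and*
$$\mathrm{OPT}\le\Big(1+\sqrt{2n\,(2+\ln\lceil m/n\rceil)}\Big)\,W .$$

**Theorem 2.** *For subadditive utilities, the price of EF1 is at most $2+\sqrt{2n}$.*

Theorem 1 strengthens the upper bound of [1], using a deterministic and efficiently computable ordering. Theorem 2 recovers the bound of [2] with a smaller constant. Each proof analyses a single allocation. Neither uses randomness, value classes, matching theory, or a case split on the size of $\mathrm{OPT}$.

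The method also gives two sharp results, which to my knowledge are new. They are not needed for Theorems 1 and 2.

**Theorem 3.**

(a) *For $m\ge n\ge4$, the price of round-robin with $n$ agents and $m$ goods is $\Theta\big(\min\{n,\sqrt{n\log(2m/n)}\}\big)$.*

(b) *For both additive and subadditive utilities, the price of EF1 is $\frac12\sqrt n+O(n^{1/3})$.*

### Credit for ingredients

Choosing an agent–good pair of maximum value is a familiar greedy rule; see [3, 4] for $O(n)$ welfare guarantees under EF1. Harmonic weights play a similar role in the voting bounds of Boutilier et al. [5]. Handing out a minimal envied set is due to Chaudhury et al. [6], and cutting such sets from a reference allocation follows [2, 3]. Lemma 6 is due to Lipton et al. [7]. Everything we use is proved below.

## 2. Round-robin: proof of Theorem 1

**Lemma 4.** *If $a_i\le1$ and $a_i\le p_i+q_iv_i$ for all $i$, where $p_i,q_i,v_i\ge0$, then*
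$$\sum_i a_i\le\sum_i p_i+\sqrt{\Big(\sum_i q_i\Big)\Big(\sum_i v_i\Big)} .$$

*Proof.* We have $a_i-p_i\le\min\{1,q_iv_i\}\le\sqrt{q_iv_i}$. Sum over $i$ and apply Cauchy–Schwarz. ∎

**The greedy ordering.** Build the ordering during the first round. Among the agents who have not yet picked, the next to pick is one who values her favourite remaining good the most. If the goods run out, finish the ordering arbitrarily. Later rounds repeat this ordering.

*Proof of Theorem 1.* Let $v_i$ be agent $i$'s final utility, so that $W=\sum_i v_i$. Give each good $g$ two weights.

- If $g$ is picked in round 1, let $p(g)$ be its value to the agent who picks it, and let $q(g)=1$.
- If $g$ is picked in round $t\ge2$, let $p(g)=0$ and $q(g)=1/(t-1)$.

Extend $p$ and $q$ additively to sets. Then $p(M)\le W$, and summing the harmonic series gives $q(M)\le Q:=n(2+\ln\lceil m/n\rceil)$.

For every agent $i$ and good $g$,
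$$u_i(g)\le p(g)+q(g)\,v_i. \tag{1}$$
Indeed, if $i$ has made no pick before $g$ is taken, the greedy rule gives $u_i(g)\le p(g)$. Otherwise she has made at least $1/q(g)$ picks while $g$ was available. Each is worth at least $u_i(g)$ to her, so $u_i(g)\le q(g)v_i$.

Summing (1) over $g\in O_i$ gives $u_i(O_i)\le p(O_i)+q(O_i)v_i$. By Lemma 4,
$$\mathrm{OPT}\le W+\sqrt{QW}. \tag{2}$$

Now let $z$ be an agent with the smallest utility, so that $nv_z\le W$. By the greedy rule, the goods taken before her first pick (all goods, if she never picks) are worth at most $p(M)\le W$ to her. The other goods split into blocks of at most $n$ consecutive picks, each beginning with a pick of hers. That pick is her favourite in its block, so these goods are worth at most $nv_z\le W$ to her. Hence $1=u_z(M)\le2W$.

Dividing (2) by $W\ge1/2$ gives $\mathrm{OPT}/W\le1+\sqrt{2Q}$. ∎

**The lower bound.** For completeness, here is essentially the example of [1]. Let $m=n$ and $r=\lfloor\sqrt n\rfloor$. Take $r$ disjoint sets of $r$ goods. For $i\le r$, agent $i$ values each good of the $i$-th set at $1/r$, so $\mathrm{OPT}\ge r$. The other $n-r$ agents value every good at $1/n$.

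In an EF1 allocation each of these $n-r$ agents gets a good. Otherwise she has nothing while someone else has at least two goods, which violates EF1. So the first $r$ agents hold at most $r$ goods, and each of the two groups has total utility at most 1. The price of EF1 is therefore at least $\lfloor\sqrt n\rfloor/2$.

This completes the proof of the theorem of [1].

## 3. Removing the logarithm for EF1: proof of Theorem 2

We now give *sets* of goods to the highest bidder. The next lemma does not need the normalization $u_i(M)=1$.

**Lemma 5.** *For any partition of $M$ into parts, there is a partial EF1 allocation $A$, with utilities $v_i=u_i(A_i)$, such that:*

(i) *each bundle lies inside one part;*

(ii) *$u_i(A_j)\le\max\{v_i,v_j\}$ for all $i,j$;*

(iii) *nobody envies the set of unallocated goods of any one part.*

*Proof.* Among partial EF1 allocations satisfying (i) and (ii), take one of maximum welfare. One exists because the empty allocation qualifies.

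Suppose (iii) fails for some part. Among the subsets of its unallocated goods that someone envies, choose an inclusion-minimal one, $S$. Among the agents who envy $S$, let $j$ value it the most. Replace $A_j$ by $S$, leaving her old bundle unallocated.

This raises $v_j$ and changes no other utility, so we need only check the conditions on the new bundle $S$. It lies inside one part. By minimality, nobody envies it once a good is removed. Each agent $i$ either did not envy it, so that $u_i(S)\le v_i$, or has $u_i(S)\le u_j(S)$, which is the new $v_j$. Thus EF1, (i) and (ii) still hold, contradicting maximality. ∎

**Lemma 6** ([7]). *For every partial EF1 allocation, there is an EF1 allocation with at least the same welfare.*

*Proof.* Among partial EF1 allocations of maximum welfare, take one that allocates the most goods. It has no envy cycle, since passing bundles around such a cycle preserves EF1 and raises welfare. So some bundle is envied by nobody. Adding an unallocated good to that bundle would preserve EF1 and would not lower welfare. Hence no good is unallocated. ∎

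*Proof of Theorem 2.* Apply Lemma 5 to the parts $O_1,\dots,O_n$, and put $W=\sum_iv_i$. Let $J_i=\{j:\emptyset\ne A_j\subseteq O_i\}$. These sets of agents are disjoint.

The part $O_i$ consists of an unenvied remainder and the bundles $A_j$ with $j\in J_i$. By subadditivity and (ii),
$$u_i(O_i)\le\Big(v_i+\sum_{j\in J_i}v_j\Big)+|J_i|\,v_i. \tag{3}$$
The bracketed terms sum to at most $2W$, and $\sum_i|J_i|\le n$. By Lemma 4,
$$\mathrm{OPT}\le2W+\sqrt{nW}.$$

An agent $z$ with the smallest utility values each $A_j$ at most $v_j$, by (ii). She values each of the $n$ remainders at most $v_z$, by (iii). Hence $1=u_z(M)\le W+nv_z\le2W$.

It follows that $\mathrm{OPT}/W\le2+\sqrt{2n}$. Lemma 6 supplies an EF1 allocation of welfare at least $W$. ∎

**Remark.** The theorem of [2] also gives an $O(n)$ bound without normalization, and it comes with an efficient algorithm. For the first, summing (3) gives $\mathrm{OPT}\le(n+2)W$.

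For the second, suppose the bundles $O_i$ are given; for additive utilities they are trivial to compute. As in [2], arrange each $O_i$ on a line. Starting from the empty allocation, perform the replacement step of Lemma 5, taking $S$ to be the shortest envied prefix of an envied maximal unallocated interval. EF1 is preserved, since nobody envies $S$ without its last good.

Bundles are intervals and each step strictly improves one agent, so there are at most $nm^2$ steps. At the end, the remainder of $O_i$ consists of at most $|J_i|+1$ unenvied intervals. The same two computations give $\mathrm{OPT}\le2W+\sqrt{2nW}$ and $1\le3W$. Completing with the polynomial-time envy-cycle procedure of [7] gives the ratio $2+\sqrt{6n}$.

## 4. Sharp bounds: proof of Theorem 3

### (a) Round-robin

The upper bound follows from Theorem 1, together with $\mathrm{OPT}\le n\le2nW$.

For the lower bound, set
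$$L=\big\lfloor\min\{n/4,\ \log_2(2m/n)\}\big\rfloor\ge1,\qquad d=\big\lfloor\sqrt{n/L}\big\rfloor,\qquad s=\big\lfloor n/(2d)\big\rfloor .$$
Then $\frac12\sqrt{nL}\le dL\le n/2$ and $s\ge n/(4d)$.

For each level $\ell=0,\dots,L-1$, create $d$ *special* agents. Each spreads her utility uniformly over her own private set of $s2^\ell$ goods. Levels $0,\dots,\ell$ together contain $ds(2^{\ell+1}-1)<n2^\ell$ goods. In particular, we use fewer than $n2^{L-1}\le m$ goods in all.

Number the $m$ goods in order of level, with unused goods last. The remaining agents, of whom there are at least $n/2$, are *ordinary*. They share one additive utility function, which is strictly decreasing in the number of the good.

Giving each special agent her private set shows that $\mathrm{OPT}\ge dL\ge\frac12\sqrt{nL}$.

Now run round-robin with any ordering and any tie-breaking. Ordinary agents always take the lowest-numbered remaining good, so level $\ell$ is exhausted within $2^{\ell+1}$ rounds. A special agent of that level therefore gets utility at most
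$$\frac{2^{\ell+1}}{s2^\ell}=\frac2s\le\frac{8d}n .$$
The special agents get at most $8d^2L/n\le8$ in total. The ordinary agents get at most 1 in total, since they share a utility function. So the price is at least $\sqrt{nL}/18$, which has the claimed order. ∎

### (b) EF1

The lower bound $\lfloor\sqrt n\rfloor/2$ was proved in Section 2 with additive utilities. We prove the upper bound for subadditive utilities. The idea is to discount the bids of the few agents who contribute most to $\mathrm{OPT}$, so that the other agents alone collect welfare close to 1.

Let $W^*$ be the best welfare of an EF1 allocation, and let $\rho=\mathrm{OPT}/W^*$. By Theorem 2, $\rho=O(\sqrt n)$. By Lemma 6, every partial EF1 allocation has welfare at most $W^*$.

Put $k=\lceil n^{5/6}\rceil$ and $\varepsilon=k/n$. We may assume that $n$ is large enough that $k\le n/2$. Let $K$ consist of $k$ agents with the largest values $a_i=u_i(O_i)$.

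**Agents outside $K$.** Each has $a_i\le\tau:=\mathrm{OPT}/k$. Divide (3) by $\tau$ and apply Lemma 4 to these agents. This gives
$$\sum_{i\notin K}a_i\le2W^*+\sqrt{\tau nW^*}=\big(2+\sqrt{\rho/\varepsilon}\,\big)W^*. \tag{4}$$

**Agents in $K$.** Apply Lemma 5 afresh, with $u_i$ replaced by $\varepsilon u_i$ for $i\in K$. Use $k+1$ parts: the sets $O_i$ for $i\in K$, and the set of all other goods. Scaling does not affect envy, so the resulting partial allocation $B$ is EF1 and satisfies (iii) for the original utilities. In the original units, write
$$x_i=u_i(B_i),\qquad X=\sum_{i\in K}x_i,\qquad Y=\sum_{i\notin K}x_i .$$
Then $X+Y\le W^*$.

For $i\in K$ and any $j$, condition (ii) gives $u_i(B_j)\le x_i+x_j/\varepsilon$. So (3) holds for $B$ and $i\in K$, with $x_i$ in place of $v_i$ and with the summands $v_j$ replaced by $x_j/\varepsilon$. By Lemma 4,
$$\sum_{i\in K}a_i\le(1+1/\varepsilon)W^*+\sqrt{nX}. \tag{5}$$

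Let $z$ have the smallest utility among the agents outside $K$. Then $x_z\le W^*/(n-k)\le2W^*/n$. By (ii), she values $B_j$ at most $x_j$ if $j\notin K$, and at most $x_z+\varepsilon x_j$ if $j\in K$. By (iii), she values each of the $k+1$ remainders at most $x_z$. Therefore
$$1\le Y+\varepsilon X+(2k+1)x_z\le Y+7\varepsilon W^*,$$
and so
$$2\sqrt X\le1+X\le(1+7\varepsilon)W^*. \tag{6}$$

Adding (4) and (5), using (6), and dividing by $W^*$, we obtain
$$\rho\le\frac{1+7\varepsilon}{2}\sqrt n+3+\frac1\varepsilon+\sqrt{\frac\rho\varepsilon}=\frac{\sqrt n}{2}+O(n^{1/3}),$$
because $\varepsilon=\Theta(n^{-1/6})$ and $\rho=O(\sqrt n)$. ∎

The example of [1] is thus asymptotically a worst case for EF1, including its leading constant.
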